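\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Np}{\N^+}
\newcommand{\Cantor}{2^{\N}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{nota}[thm]{Notation}

\numberwithin{equation}{section}

\begin{document}

\title[The complexity of generic isomorphism]
{The complexity of generic isomorphism\\ of minimal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we determine the complexity of the isomorphism problem of generic dynamics:
conjugacy modulo meager sets is a complete analytic equivalence relation.
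This holds already for minimal binary subshifts, where the relation means having a common almost one-to-one extension.
The subshifts that we construct are point-distal, uniquely ergodic, and of zero entropy.
\end{abstract}

\maketitle

\section{Introduction}
By a {\it system} $(X,f)$ we mean a homeomorphism $f$ of a non-empty compact metrizable space $X$.
Two systems are {\it generically isomorphic} if they become topologically conjugate when each is restricted to a suitable invariant dense $G_\delta$ set.
This is the notion of isomorphism that results when the null sets of ergodic theory are replaced by meager sets.
Two minimal systems are generically isomorphic exactly when they have a common almost one-to-one extension.
Thus, the same relation appears in the structure theory of minimal systems, for example in Veech's theorem on point-distal systems \cite{Ve}.
In 1986, Sullivan, Weiss and Wright \cite{SWW} proved that, modulo meager sets, all transitive systems without isolated points are orbit equivalent.
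The subject that grew from their work is called generic dynamics, and was surveyed by Weiss \cite{We}.
We are concerned with its basic classification problem, that of classifying systems up to generic isomorphism.

The difficulty of such a problem is measured as follows.
Let $E$ and $F$ be equivalence relations on standard Borel spaces.
Then, $E$ is {\it Borel reducible} to $F$ if there is a Borel map $R$ with
\[ x \mathrel{E} x' \iff R(x) \mathrel{F} R(x'). \]
An analytic equivalence relation is a {\it complete analytic equivalence relation} if every analytic equivalence relation is Borel reducible to it.
This is much stronger than being complete analytic as a set of pairs.
Louveau and Rosendal \cite{LR} gave the first natural examples, and Ferenczi, Louveau and Rosendal \cite{FLR} showed that isomorphism of separable Banach spaces is another.

In 2011, Foreman, Rudolph and Weiss \cite{FRW} proved that isomorphism of ergodic transformations is not Borel.
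On the topological side, Clemens \cite{Cl} had shown that conjugacy of subshifts is a universal countable Borel equivalence relation.
Deka, Garc\'ia-Ramos, Kasprzak, Kunde and Kwietniak \cite{DGKKK} proved that conjugacy of Cantor minimal systems is not Borel.
In 2026, Dai, Deng, Shi, Wu and Yang showed that it has the same complexity as isomorphism of countable graphs \cite{D1}, and that conjugacy of all minimal systems has the complexity of the universal orbit equivalence relation of Polish group actions \cite{D2}.
Each of these relations is Borel reducible to the orbit equivalence relation of a Polish group action.
Hence, by a theorem of Kechris and Louveau \cite{KL}, none of them is a complete analytic equivalence relation.

The corresponding question for generic isomorphism is the Baire category counterpart of the questions on measure-theoretic and topological classification collected in \cite{B+}, although it is not among those listed there.
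To our knowledge, it was not even known whether this relation is Borel.
In this paper, we show that it is a complete analytic equivalence relation, even among minimal subshifts on two symbols.
Thus, it is strictly more complicated than all of the dynamical relations above.
Our examples are symbolic models of skew products over an odometer.
The proof uses several classical devices: cocycles built as series of coboundaries, essential values in the sense of Schmidt \cite{Sc} and Atkinson \cite{At}, Furstenberg's argument for unique ergodicity \cite{Fu}, and codings of Toeplitz type \cite{JK}.
The new ingredient is a cocycle whose cohomology class modulo meager sets detects membership in a prescribed $\sigma$-compact group of translations.

\section{Preliminaries}
In this section, we prove that generic isomorphism is analytic, and prepare two lemmas on subgroups of an odometer.
We write $\N = \{0,1,2,\dotsc\}$ and $\Np = \N \setminus \{0\}$.
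Because our skew products will be discontinuous, we state the basic definition for arbitrary bijections.

\begin{defn}
Let $f$ and $f'$ be bijections of Polish spaces $X$ and $X'$.
A {\it generic isomorphism} is a homeomorphism $\Phi : X_0 \to X'_0$ between dense $G_\delta$ subsets of $X$ and $X'$ such that $f(X_0) = X_0$, $f'(X'_0) = X'_0$, and $\Phi \circ f = f' \circ \Phi$ on $X_0$.
\end{defn}

Two generic isomorphisms can be composed after intersecting the two dense $G_\delta$ sets in the middle.
Thus, being generically isomorphic is an equivalence relation.

\begin{nota}
We denote by $\Scal$ the space of non-empty closed shift-invariant subsets of $([0,1]^{\N})^{\Z}$ with the Vietoris topology.
Every system is conjugate to a member of $\Scal$.
Identifying $0$ and $1$ with two points of $[0,1]^{\N}$, we regard the subshifts of $\{0,1\}^{\Z}$ as members of $\Scal$.
The shift map is denoted by $\sigma$.
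\end{nota}

A factor map $\pi : J \to X$ between systems is {\it almost one-to-one} if the set $J_\pi := \{ w \in J \mid \pi^{-1}(\pi(w)) = \{w\} \}$ is dense in $J$.
In this case, if $X$ is minimal, then so is $J$, because every non-empty closed invariant subset of $J$ maps onto $X$ and so contains $J_\pi$.
A minimal system is {\it point-distal} if it has a point that is proximal to no other point.
In a subshift, two points are proximal if and only if they agree on arbitrarily long intervals.

\begin{lem}\label{lem:analytic}
Two systems are generically isomorphic if and only if they have a common almost one-to-one extension.
This relation is analytic on $\Scal$.
\end{lem}
\begin{proof}
Let $\pi : J \to X$ be almost one-to-one.
The diameter of the fibers is upper semicontinuous, so $J_\pi$ and $\pi(J_\pi)$ are invariant dense $G_\delta$ sets.
Because $\pi$ is a closed map, it restricts to a homeomorphism between them.
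This proves the `if' part.

Conversely, let $\Phi : X_0 \to X'_0$ be a generic isomorphism, and let $J \subseteq X \times X'$ be the closure of its graph.
Then, $J$ is invariant and projects onto $X$ and $X'$.
By the continuity of $\Phi$ and $\Phi^{-1}$, each point of the graph is alone in its fiber for both projections.
Hence, both projections are almost one-to-one.

Thus, $X,X' \in \Scal$ are generically isomorphic if and only if there are a closed invariant set $J$ with projections $X$ and $X'$, and a sequence dense in $J$ each of whose terms is alone in both of its fibers.
These conditions are Borel in $X$, $X'$, $J$ and the sequence.
\end{proof}

\noindent The following notation is fixed for the rest of the paper.
\begin{itemize}
\item[(N-1)] We split the primes into three infinite sets $\{p_i\}_{i \in \Np}$, $\{p'_i\}_{i \in \Np}$ and $\mathcal{P}$, listed without repetition, such that $\sum_i 1/p_i < \infty$.
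\item[(N-2)] We put $A := \prod_i \Z/p_i\Z$ and $B := \prod_i \Z/p'_i\Z$.
\item[(N-3)] The elements $(1,1,\dotsc)$ of $A$ and $B$ are $\theta_A$ and $\theta_B$, and $\theta_* := (\theta_A,\theta_B)$.
\item[(N-4)] A subgroup $L \subseteq B$ is {\it admissible} if it is $\sigma$-compact, $L \ne B$, and $L$ contains $\theta_B$ and all elements of finite support.
\item[(N-5)] We put $\Gamma := (\R/\Z)^{\N}$, with $\|t\| := \sum_n 2^{-n}\operatorname{dist}(t_n,\Z)$.
The open ball of radius $\ep$ about $t$ is $\Gamma(t,\ep)$.
For $\rho \in \R$, the element with $\rho \bmod 1$ in coordinate $n$ and $0$ elsewhere is $e_n(\rho)$.
\item[(N-6)] Every compact group carries its Haar probability measure.
\end{itemize}

Rosendal \cite{Ro} showed that the coset relation of an analytic subgroup of a compact group, in fact of an analytic ideal, can be a complete analytic equivalence relation.
We need a version in which the subgroup is assembled from $\sigma$-compact ones.

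\begin{lem}\label{lem:subgroups}
Let $E$ be an analytic equivalence relation on $\Cantor$.
Then, there exist admissible subgroups $L_n$ $(n \in \N)$ and a continuous map $v : \Cantor \to B$ such that
\[ x \mathrel{E} x' \iff v(x) - v(x') \in L_0 + \bigcap_{n \ge 1} L_n. \]
\end{lem}
\begin{proof}
Let $M := (\{0,1\}^3)^{\N}$, and write $m \in M$ as $(m^1,m^2,m^3)$ with $m^1,m^2,m^3 \in \Cantor$.
Because $E$ is analytic, there is a $G_\delta$ set $G \subseteq M$ with $E = \{ (m^1,m^2) \mid m \in G \}$ (see \cite[14.3]{Ke}).
Write $M \setminus G = \bigcup_{n \ge 1} F_n$ with each $F_n$ closed.
Let $I_0$ be the set of finite words over $\{0,1\}$.
For $n \ge 1$, let $I_n$ be the set of pairs consisting of $n$ and a finite word over $\{0,1\}^3$.
In this proof, we index the coordinates of $B$ by the disjoint union of the $I_n$ $(n \in \N)$.
We repeatedly use the fact that an integer divisible by infinitely many primes is zero.

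Let $v(x)$ have entry $1$ at the prefixes $x|i \in I_0$ of $x$, and $0$ elsewhere.
Let $w(m)$ have entry $1$ at those $(n,m|i) \in I_n$ for which the cylinder of $m|i$ meets $F_n$, and $0$ elsewhere.
Both $v$ and $w$ are continuous.
If $m \notin F_n$, then $w(m)$ has finite support on $I_n$.
If $m \in F_n$, then $w(m)$ has entry $1$ at $(n,m|i)$ for every $i$.
Put
\[ u(m) := v(m^1) - v(m^2) + w(m). \]
Let $L_0$ be the group generated by the compact set $u(M)$, by $\theta_B$, and by the elements of finite support.
For $n \ge 1$, let
\[ L_n := \Z\theta_B + \{ b \in B \mid b \text{ has finite support on } I_0 \cup I_n \}. \]
These groups are $\sigma$-compact.
They are proper, because the entries of any of their elements on $I_0$ can be represented by a bounded family of integers.
Hence, they are admissible.
Comparing entries on $I_0$, we see that $\bigcap_{n \ge 1} L_n$ consists of the elements $d\theta_B + b$ such that $d \in \Z$ and $b$ has finite support on every $I_n$ $(n \in \N)$.

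If $x \mathrel{E} x'$, take $m \in G$ with $(m^1,m^2) = (x,x')$.
Then, $v(x) - v(x') = u(m) - w(m)$, and $w(m) \in \bigcap_{n \ge 1} L_n$.

Conversely, suppose that $v(x) - v(x') \in L_0 + \bigcap_{n \ge 1} L_n$.
Then,
\[ v(x) - v(x') = \sum_{j} d_j u(m_j) + d\theta_B + b, \]
where the sum is finite, the $m_j$ are distinct, the $d_j$ are non-zero integers, $d \in \Z$, and $b$ has finite support on every $I_n$.
Infinitely many words of $I_0$ are prefixes of none of $x,x',m_j^1,m_j^2$.
The entries at these words show that $d = 0$.
If $m_j \in F_n$, then the entries at $(n,m_j|i)$ for large $i$ show that $d_j = 0$, a contradiction.
Thus, $m_j \in G$, and $m_j^1 \mathrel{E} m_j^2$ for every $j$.
Finally, the entries at the long prefixes of each point of $\Cantor$ show that
\[ [x] - [x'] = \sum_j d_j \bigl([m_j^1] - [m_j^2]\bigr) \]
in the free abelian group on $\Cantor$.
On the right-hand side, the coefficients of the points in the $E$-class of $x$ add up to $0$.
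Therefore, $x'$ belongs to this class.
\end{proof}

The next lemma provides a single function that is nearly invariant under a given compact part of $L$, and far from invariant under every element outside $L$.

\begin{lem}\label{lem:function}
Let $L$ be admissible, let $C \subseteq L$ be compact with $0 \in C = -C$, and let $k,r \in \Np$.
Then, there is a Borel function $g : A \times B \to [0,1]$ with the following properties.
\begin{enumerate}
\item[(a)] The value $g(a,b)$ depends only on the $a_i$ and $b_i$ with $i \ge k$, and $g$ is locally constant on a dense open set of full measure.
\item[(b)] If $a_k \ne 0$, then $g(a,b) = 1$.
\item[(c)] $|g(a,b+\lambda) - g(a,b)| \le 1/r$ for all $(a,b)$ and all $\lambda \in C$.
\item[(d)] For every $\alpha \in A$ and $\beta \in B \setminus L$, there is a non-empty open set of $\omega \in A \times B$ on which the pair $(g(\omega), g(\omega + (\alpha,\beta)))$ is constantly $(1,0)$ or constantly $(0,1)$.
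\end{enumerate}
\end{lem}
\begin{proof}
Let $D_0$ be the finite group of elements of $B$ supported on the coordinates $i < k$, and let $D_{i+1} := D_i + C$.
These are increasing compact subsets of $L$.
A proper dense subgroup has empty interior, so $D_r$ is nowhere dense.
Hence, we can choose open subgroups $B = V_0 \supseteq V_1 \supseteq \dotsb$, forming a neighborhood base at $0$, such that
\begin{equation}\label{eq:no-coset}
D_r + V_{j+1} \text{ contains no coset of } V_j.
\end{equation}
Indeed, pick a point outside $D_r$ in each of the finitely many cosets of $V_j$, and take $V_{j+1}$ so small that these points lie outside $D_r + V_{j+1}$.
Define
\[ f_j(b) := \frac{1}{r}\, \#\{ 0 \le i < r \mid b \in D_i + V_j \}. \]
This function is locally constant and $D_0$-invariant.
It equals $1$ on $V_j$, and $0$ outside $D_r + V_j$.
If $b \in D_i + V_j$ and $\lambda \in C$, then $b \pm \lambda \in D_{i+1} + V_j$.
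Hence, $|f_j(b+\lambda) - f_j(b)| \le 1/r$.

For $j \in \N$, let $A_j$ be the set of $a \in A$ for which $k+j$ is the least $i \ge k$ with $a_i \ne 0$.
These sets are disjoint, clopen and non-empty, and they cover all but finitely many points of $A$.
Put $g(a,b) := f_j(b)$ for $a \in A_j$, and $g := 0$ elsewhere.
Then, (a), (b) and (c) hold.

For (d), take $j$ with $\beta \notin D_r + V_j$, and take $j'$ such that $A' := A_j \cap (A_{j'} - \alpha)$ is non-empty.
Suppose that $j' \ge j$.
For $b \in V_j$, the point $b + \beta$ is outside $D_r + V_j$, and hence outside $D_r + V_{j'}$.
Thus, the pair is $(1,0)$ on $A' \times V_j$.
Suppose that $j' < j$.
By \eqref{eq:no-coset}, the open set $B' := (V_{j-1} - \beta) \setminus (D_r + V_j)$ is non-empty.
Because $V_{j-1} \subseteq V_{j'}$, the pair is $(0,1)$ on $A' \times B'$.
\end{proof}

\section{Construction}
Fix an analytic equivalence relation $E$ on $\Cantor$, and take $L_n$ and $v$ from Lemma \ref{lem:subgroups}.
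For each $x \in \Cantor$, we shall construct a skew product $T_x$, and then a subshift $X_x$.

For $k \in \Np$, let $n(k)$ be the exponent of $2$ in $k$, so that every $n \in \N$ equals $n(k)$ for infinitely many $k$.
Choose compact sets $C_k$ with $0 \in C_k = -C_k$ such that, for each $n$, the $C_k$ with $n(k) = n$ increase to $L_n$.
We define $q_k$, $r_k$, $g_k$, $h_k$ and $N_k$ by induction on $k$.
Choose a prime $q_k \in \mathcal{P}$, larger than the preceding ones, such that $r_k := \lfloor q_k/8 \rfloor$ satisfies
\begin{equation}\label{eq:growth}
r_k \ge 2^k \max\{1,N_1,\dotsc,N_{k-1}\}.
\end{equation}
We identify $s \in \Z/q_k\Z$ with its integer representative of least absolute value.
Let $g_k$ be the function given by Lemma \ref{lem:function} for $L_{n(k)}$, $C_k$, $k$ and $r_k$.
For $s \in \Z/q_k\Z$ and $\omega \in A \times B$, put
\[ h_k(s,\omega) := \frac12 \max\Bigl\{0,\, 1 - \frac{|s|}{r_k}\Bigr\}\, g_k(\omega - s\theta_*). \]
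Then, choose $N_k \in \Np$ that is congruent to $4r_k$ modulo $q_k$, is divisible by $q_l$, $p_l$ and $p'_l$ for all $l < k$, and satisfies
\begin{equation}\label{eq:rigid}
\int |h_l(s,\omega + N_k\theta_*) - h_l(s,\omega)|\, ds\, d\omega < 4^{-k} \quad \text{for all } l < k.
\end{equation}
This is possible by the Chinese remainder theorem and the continuity of translation in $L^1$.
The numbers $N_k$ are only used to obtain unique ergodicity.

Let $K := \bigl(\prod_k \Z/q_k\Z\bigr) \times A \times B$, and write its points as $y = (s,a,b) = (s,\omega)$.
Let $\theta \in K$ have all of its coordinates equal to $1$.
Because all of the primes are distinct, the translation by $\theta$ is minimal.
We regard $B$ as a subgroup of $K$, and $h_k$ as the function $h_k(y) = h_k(s_k,\omega)$ on $K$.
Then,
\begin{equation}\label{eq:lipschitz}
|h_k(y + \lambda) - h_k(y)| \le \frac{1}{2r_k} \quad \text{for all } y \in K \text{ and } \lambda \in C_k \cup \{\theta\}.
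\end{equation}
For $\lambda \in C_k$, this is Lemma \ref{lem:function}(c).
For $\lambda = \theta$, either the argument of $g_k$ is unchanged or both values are zero.

For $x \in \Cantor$, put $b^x_0 := v(x)$ and $b^x_n := 0$ for $n \ge 1$.
For $y \in K$ and $N \in \Z$, define
\[ H^x_k(y) := h_k(y + b^x_{n(k)}), \qquad
   c^x(N,y) := \sum_{k \ge 1} e_{n(k)}\bigl(H^x_k(y + N\theta) - H^x_k(y)\bigr) \in \Gamma. \]
By \eqref{eq:lipschitz}, the $k$th difference is at most $|N|/(2r_k)$ in absolute value, so the series converges uniformly in $y$.
On $Z := K \times \Gamma$, we define
\[ T_x(y,t) := (y + \theta,\, t + c^x(1,y)). \]
This is a Borel bijection that preserves the Haar measure $\mu$ of $Z$, and $T_x^N(y,t) = (y + N\theta, t + c^x(N,y))$ for all $N \in \Z$.

Next, we code $T_x$ by two symbols.
Finite generators modulo meager sets exist in great generality \cite{Ts}, but we need an explicit one.
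Choose open subgroups $K = K_0 \supseteq K_1 \supseteq \dotsb$ with intersection $\{0\}$ whose indices $m_i := [K : K_i]$ satisfy $m_{i+1}/m_i \ge 8$.
Then, $K_i$ is the disjoint union of the sets
\[ K_{i,j} := K_{i+1} + j m_i \theta, \]
where $j$ runs over the residues modulo $m_{i+1}/m_i$.
The $K_{i,j}$ with $i \in \N$ and $j \ne 0$ form a partition of $K \setminus \{0\}$.
Choose non-empty open sets $W_i \subseteq Z$ and integers $d_i$ $(i \in \N)$ such that
\[ \mu(\partial W_i) = 0, \qquad W_i \subseteq (K_{i,5} - d_i\theta) \times \Gamma, \]
and every non-empty open subset of $Z$ contains some $W_i$.
To do so, take a countable base of non-empty sets with null boundaries, and intersect its $i$th member with a set $(K_{i,5} - d_i\theta) \times \Gamma$ that meets it.
These choices do not depend on $x$.
Put
\[ Q_x := \bigcup_{i \in \N} \Bigl( \bigl((K_{i,2} \cup K_{i,3}) \times \Gamma\bigr) \cup T_x^{d_i}(W_i) \Bigr), \qquad
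   \pi_x(z) := \bigl(1_{Q_x}(T_x^N z)\bigr)_{N \in \Z}. \]
Then, $\pi_x : Z \to \{0,1\}^{\Z}$ satisfies $\pi_x \circ T_x = \sigma \circ \pi_x$.

Let $K^x$ be the set of $y \in K \setminus \Z\theta$ such that, for all $k$ and $N$, the function $H^x_k$ is constant near $y + N\theta$.
By Lemma \ref{lem:function}(a), this is an invariant $G_\delta$ set of full measure.
By uniform convergence, each map $T_x^N : Z \to Z$ is continuous at every point of $K^x \times \Gamma$.
Hence,
\[ Z^x := \{ z \in K^x \times \Gamma \mid T_x^N z \notin \partial W_i \text{ for all } N \text{ and } i \} \]
is an invariant $G_\delta$ set of full measure.
In particular, it is dense.
Finally, we define $X_x$ to be the closure of $\pi_x(Z^x)$ in $\{0,1\}^{\Z}$.

\begin{thm}\label{thm:main}
The map $x \mapsto X_x$ is Borel, and $X_x$ is generically isomorphic to $X_{x'}$ if and only if $x \mathrel{E} x'$.
Every $X_x$ is a minimal, point-distal, uniquely ergodic subshift of zero entropy, and all of the $X_x$ are measure-theoretically isomorphic.
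\end{thm}

The proof is divided into lemmas.
We first compute some essential values of the cocycles, and use them to classify the maps $T_x$.
We then show that $X_x$ is a minimal point-distal model of $T_x$.
The statements on invariant measures come last.

\begin{nota}
Let $x,x' \in \Cantor$ and $\kappa \in K$.
A pair $(\gamma,\gamma') \in \Gamma^2$ is {\it essential} for $(x,x',\kappa)$ if, for every non-empty open $O \subseteq K$ and every $\ep > 0$, there are $N \in \Z$ and a non-empty open set $O' \subseteq O \cap (O - N\theta)$ such that
\[ \|c^x(N,y) - \gamma\| < \ep \quad \text{and} \quad \|c^{x'}(N,y+\kappa) - \gamma'\| < \ep \quad \text{for all } y \in O'. \]
\end{nota}

The next lemma says that a single term of the series can be observed while all of the other terms are negligible.

\begin{lem}\label{lem:isolate}
Let $n \in \N$ and $\rho,\rho' \in \R$.
Suppose that, for every $\ep > 0$, there are infinitely many $k$ with $n(k) = n$ for which the set
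\begin{equation}\label{eq:level-set}
\{ y \in K \mid |H^x_k(y) - \rho| < \ep \text{ and } |H^{x'}_k(y+\kappa) - \rho'| < \ep \}
\end{equation}
has non-empty interior.
Then, $(e_n(\rho),e_n(\rho'))$ is essential for $(x,x',\kappa)$.
\end{lem}
\begin{proof}
Write $\kappa = (\tau,\alpha,\beta)$, $F_l(y) := H^x_l(y)$ and $F'_l(y) := H^{x'}_l(y + \kappa)$.
The functions $F_l$ and $F'_l$ depend only on $s_l$ and on the $a_i,b_i$ with $i \ge l$.
We say that $l$ is {\it silent} at $y$ if the residues $s_l$ and $s_l + \tau_l$ both have absolute value at least $r_l$.
In this case, $F_l(y) = F'_l(y) = 0$.
Fewer than $4r_l$ values of $s_l$ fail this condition.

Let $O$ and $\ep$ be given.
We may assume that $O$ is defined by fixing $s_1,\dotsc,s_{l_0}$ and finitely many coordinates of $A \times B$.
With $s_1,\dotsc,s_{l_0}$ fixed, the $F_l$ and $F'_l$ with $l \le l_0$ are functions on $A \times B$ that are locally constant on a dense open set.
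Hence, by fixing further coordinates of $A \times B$ only, we may assume that these functions are constant on $O$.

Take $k$ as in the hypothesis, larger than the indices of all of the fixed coordinates, and let $P$ be the interior of \eqref{eq:level-set}.
Membership in $P$ depends only on $s_k$ and on the $a_i,b_i$ with $i \ge k$.
Hence, $O \cap P \ne \emptyset$.
The open set $O_1$ of points of $O$ at which $k$ is silent is also non-empty.
By minimality, there is an $N$ such that
\[ O_2 := O_1 \cap \bigl((O \cap P) - N\theta\bigr) \ne \emptyset. \]
Membership in $O_2$ does not depend on the $s_l$ with $l > l_0$ and $l \ne k$.
Choose $l_1 > k$ with $\sum_{l > l_1} |N|/r_l < \ep$.
Let $O'$ be the open set of $y \in O_2$ such that every $l \ne k$ with $l_0 < l \le l_1$ is silent at both $y$ and $y + N\theta$.
Because $q_l > 8r_l$, this set is non-empty.

Let $y \in O'$, and consider the series for $c^x(N,y)$ and $c^{x'}(N,y+\kappa)$.
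The terms with $l \le l_0$ vanish, because $y$ and $y + N\theta$ lie in $O$.
The terms with $l_0 < l \le l_1$ and $l \ne k$ vanish by silence.
The terms with $l > l_1$ have total norm less than $\ep$.
Because $k$ is silent at $y$ and $y + N\theta \in P$, the $k$th terms are within $\ep$ of $e_n(\rho)$ and $e_n(\rho')$, respectively.
Thus, both errors are less than $2\ep$.
\end{proof}

\begin{lem}\label{lem:syndetic}
For every non-empty open $W \subseteq Z$, finitely many of the sets $T_x^N(W)$ cover $Z$.
Thus, every orbit of $T_x$ visits $W$ with gaps bounded in terms of $x$ and $W$ only.
\end{lem}
\begin{proof}
Let $\Gamma'$ be the set of $\gamma$ such that $(\gamma,\gamma)$ is essential for $(x,x,0)$.
It is closed.
It is also closed under addition.
Indeed, apply the definition to $\gamma_1$ and $O$ to get $N$ and $O'$, and then to $\gamma_2$ and $O'$ to get $N'$ and $O''$.
For $y \in O''$, we have $y + (N+N')\theta \in O$, and
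$c^x(N+N',y) = c^x(N',y) + c^x(N,y+N'\theta)$ is within $2\ep$ of $\gamma_1 + \gamma_2$.

Let $0 \le j \le r_k$.
By Lemma \ref{lem:function}(b),
\begin{equation}\label{eq:tent}
H^x_k(y) = \frac12\Bigl(1 - \frac{j}{r_k}\Bigr) \quad \text{if } s_k = j \text{ and } a_k \not\equiv j \pmod{p_k}.
\end{equation}
By Lemma \ref{lem:isolate}, it follows that $e_n(\rho) \in \Gamma'$ for all $n$ and all $\rho \in [0,1/2]$.
Hence, $\Gamma' = \Gamma$.

We may assume that $W = O_0 \times \Gamma(t_0,2\ep)$.
Let $\gamma_1,\dotsc,\gamma_m$ be $\ep$-dense in $\Gamma$.
We successively choose integers $M_i$ and non-empty open sets $O_i \subseteq O_{i-1} \cap (O_{i-1} - M_i\theta)$ such that $\|c^x(M_i,y) - \gamma_i\| < \ep$ on $O_i$.
For $(y,t) \in O_m \times \Gamma$, there is an $i$ with $\|t + \gamma_i - t_0\| < \ep$, and then $T_x^{M_i}(y,t) \in W$.
Finitely many of the sets $O_m + N\theta$ cover $K$, so the lemma follows.
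\end{proof}

\begin{lem}\label{lem:sufficient}
If $x \mathrel{E} x'$, then $T_x$ and $T_{x'}$ are generically isomorphic.
\end{lem}
\begin{proof}
By Lemma \ref{lem:subgroups}, $x \mathrel{E} x'$ is equivalent to the existence of $\beta \in B$ such that
\begin{equation}\label{eq:criterion}
\lambda_n := \beta + b^{x'}_n - b^x_n \in L_n \quad \text{for all } n \in \N.
\end{equation}
For such a $\beta$, put
\begin{equation}\label{eq:transfer}
\varphi(y) := \sum_{k \ge 1} e_{n(k)}\bigl(H^{x'}_k(y + \beta) - H^x_k(y)\bigr).
\end{equation}
If $n(k) = n$, the $k$th difference is $h_k(y + b^x_n + \lambda_n) - h_k(y + b^x_n)$.
We have $\lambda_n \in C_k$ for all but finitely many such $k$.
Thus, by \eqref{eq:lipschitz}, each coordinate of the series converges uniformly.
Hence, $\varphi$ is continuous on the invariant dense $G_\delta$ set $K' := K^x \cap (K^{x'} - \beta)$.
Comparing terms, we get
\begin{equation}\label{eq:cohomology}
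\varphi(y + \theta) - \varphi(y) = c^{x'}(1,y+\beta) - c^x(1,y).
\end{equation}
Therefore, $(y,t) \mapsto (y + \beta, t + \varphi(y))$ is a generic isomorphism from $K' \times \Gamma$ onto $(K' + \beta) \times \Gamma$.
\end{proof}

\begin{lem}\label{lem:necessary}
If $T_x$ and $T_{x'}$ are generically isomorphic, then $x \mathrel{E} x'$.
\end{lem}
\begin{proof}
Let $\Phi : Z_0 \to Z'_0$ be a generic isomorphism.
The difference between the $K$-coordinates of $\Phi(z)$ and $z$ is a continuous $T_x$-invariant function on $Z_0$.
By Lemma \ref{lem:syndetic}, all orbits are dense, so this function is a constant $\kappa = (\tau,\alpha,\beta)$.
Write $\Phi(y,t) = (y + \kappa, \psi(y,t))$.
Then,
\begin{equation}\label{eq:psi}
\psi(T_x^N(y,t)) - \psi(y,t) = c^{x'}(N,y+\kappa).
\end{equation}

We first show that, if $(0,\gamma)$ is essential for $(x,x',\kappa)$, then $\gamma = 0$.
Fix $(y_0,t_0) \in Z_0$ and $\delta > 0$.
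Choose an open neighborhood $O$ of $y_0$ and $0 < \ep < \delta$ such that $\psi$ is within $\delta$ of $\psi(y_0,t_0)$ on $Z_0 \cap (O \times \Gamma(t_0,2\ep))$.
Take $N$ and $O'$ from the definition of an essential pair, and take $z = (y,t) \in Z_0 \cap (O' \times \Gamma(t_0,\ep))$.
Both $z$ and $T_x^N z$ lie in $Z_0 \cap (O \times \Gamma(t_0,2\ep))$.
By \eqref{eq:psi}, we get $\|c^{x'}(N,y+\kappa)\| < 2\delta$, and so $\|\gamma\| < 3\delta$.
Hence, $\gamma = 0$.
If $(\gamma,0)$ is essential for $(x,x',\kappa)$, then $(0,\gamma)$ is essential for $(x',x,-\kappa)$, and the same argument for $\Phi^{-1}$ gives $\gamma = 0$.

We now show that $\beta$ satisfies \eqref{eq:criterion}.
Suppose that $\lambda_n \notin L_n$ for some $n$, and let $n(k) = n$.
After a translation of the variable by $b^x_n$, the pair $(H^x_k(y), H^{x'}_k(y+\kappa))$ becomes
\begin{equation}\label{eq:pair}
\bigl(h_k(s,\omega),\ h_k(s + \tau_k,\, \omega + (\alpha,\lambda_n))\bigr), \qquad s \in \Z/q_k\Z,\ \omega \in A \times B.
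\end{equation}
We claim that it is constantly $(1/2,0)$ or constantly $(0,1/2)$ on some non-empty open set.

\noindent Case 1: $|\tau_k| \ge r_k$.
Then, \eqref{eq:pair} equals $(1/2,0)$ whenever $s = 0$ and $a_k \ne 0$.

\noindent Case 2: $|\tau_k| < r_k$.
Put $\eta := (\alpha,\lambda_n) - \tau_k\theta_*$.
Because $\theta_B \in L_n$, the $B$-component of $\eta$ is not in $L_n$.
By Lemma \ref{lem:function}(d), there is a non-empty open set $U$ on which $(g_k(\omega),g_k(\omega+\eta))$ is constantly $(1,0)$ or constantly $(0,1)$.
In the first case, \eqref{eq:pair} equals $(1/2,0)$ for $s = 0$ and $\omega \in U$.
In the second case, it equals $(0,1/2)$ for $s = -\tau_k$ and $\omega \in U - \tau_k\theta_*$.

This proves the claim.
One of the two values occurs for infinitely many $k$ with $n(k) = n$.
By Lemma \ref{lem:isolate}, either $(e_n(1/2),0)$ or $(0,e_n(1/2))$ is essential for $(x,x',\kappa)$.
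This contradicts what we showed above.
Hence, \eqref{eq:criterion} holds, and $x \mathrel{E} x'$.
\end{proof}

We have classified the maps $T_x$.
The next three lemmas transfer this classification to the subshifts.

\begin{lem}\label{lem:decode}
Let $z \in Z^x$ and $z_j \in Z$ $(j \in \N)$.
Suppose that $\pi_x(z_j)$ converges to a sequence $\xi$ that agrees with $\pi_x(z)$ on arbitrarily long intervals.
Then, $z_j \to z$.
\end{lem}
\begin{proof}
We call a subset of $Z$ {\it coded} if it is the preimage of a clopen set under $\pi_x$.
The coded sets form a $T_x$-invariant algebra that contains $Q_x$.
The set $Q_x$ contains $K_{i,j} \times \Gamma$ for $j = 2,3$, and meets $K_{i,j} \times \Gamma$ only for $j \in \{0,2,3,5\}$.
Modulo $m_{i+1}/m_i \ge 8$, the only two consecutive residues in this set are $2$ and $3$.
Hence,
\[ K_{i+1} \times \Gamma = (K_i \times \Gamma) \cap T_x^{-2m_i}(Q_x) \cap T_x^{-3m_i}(Q_x). \]
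By induction, every $K_i \times \Gamma$ is coded.
Then, so are $K_{i,5} \times \Gamma$ and $W_i = T_x^{-d_i}\bigl(Q_x \cap (K_{i,5} \times \Gamma)\bigr)$.

Write $z = (y,t)$.
By compactness, we may assume that $z_j$ converges to some $z' = (y',t')$, and we must show that $z' = z$.
Let $W = \pi_x^{-1}(U)$ be a non-empty open coded set, with $U$ clopen.
By Lemma \ref{lem:syndetic}, we have $\sigma^N\pi_x(z) \in U$ for a set of $N$ with bounded gaps.
For some such $N$, we also have $\sigma^N\xi \in U$.
Thus, $T_x^N z \in W$, and $T_x^N z_j \in W$ for all large $j$.
Taking $W = K_i \times \Gamma$, we get $y - y' \in K_i$ for all $i$, so $y' = y \in K^x$.
Hence, all powers of $T_x$ are continuous at $z'$.
Taking $W = W_i$, we get an $N$ such that $T_x^N z$ and $T_x^N z'$ lie in the closure of $W_i$.
Their $\Gamma$-coordinates differ by $t - t'$, and $W_i$ can be chosen with arbitrarily small diameter.
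Therefore, $t' = t$.
\end{proof}

\begin{lem}\label{lem:model}
The map $\pi_x : Z \to \{0,1\}^{\Z}$ is continuous at every point of $Z^x$, and its restriction to $Z^x$ is a generic isomorphism between $(Z,T_x)$ and $(X_x,\sigma)$.
The subshift $X_x$ is minimal and point-distal.
\end{lem}
\begin{proof}
A point of $Z^x$ lies in some clopen set $K_{i,j} \times \Gamma$ with $j \ne 0$.
On this set, $1_{Q_x}$ is either constant or equal to $1_{W_i} \circ T_x^{-d_i}$.
Thus, $1_{Q_x}$ is continuous at every point of $Z^x$, and hence so is $\pi_x$.
By Lemma \ref{lem:decode}, the restriction of $\pi_x$ to $Z^x$ is injective and has a continuous inverse.
Its image is therefore completely metrizable, and so is a $G_\delta$ set.
The image is invariant, and is dense in $X_x$ by definition.
This proves the first statement.

If a cylinder $U$ meets $X_x$, then it contains $\pi_x(z)$ for some $z \in Z^x$, and so $\pi_x^{-1}(U)$ has non-empty interior.
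By Lemma \ref{lem:syndetic}, the orbits in $\pi_x(Z^x)$ visit $U$ with uniformly bounded gaps.
The same then holds for all orbits in $X_x$, so $X_x$ is minimal.

Let $z \in Z^x$, and let $\xi \in X_x$ be proximal to $\pi_x(z)$.
Write $\xi = \lim_j \pi_x(z_j)$.
By Lemma \ref{lem:decode}, we have $z_j \to z$, and so $\xi = \pi_x(z)$.
Thus, $X_x$ is point-distal.
\end{proof}

\begin{lem}\label{lem:borel}
The map $x \mapsto X_x$ is Borel.
\end{lem}
\begin{proof}
Let $U \subseteq \{0,1\}^{\Z}$ be clopen.
If $U$ meets $X_x$, then $\pi_x^{-1}(U)$ has non-empty interior, as we have just seen.
If $\pi_x^{-1}(U)$ is non-meager, then it meets $Z^x$, and so $U$ meets $X_x$.
Thus, $U$ meets $X_x$ if and only if $\pi_x^{-1}(U)$ is non-meager.
By construction, the map $(x,z) \mapsto \pi_x(z)$ is Borel.
For a Borel subset of $\Cantor \times Z$, the set of $x$ whose section is non-meager is Borel \cite[Theorem 16.1]{Ke}.
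Hence, $\{ x \mid X_x \cap U \ne \emptyset \}$ is Borel for every clopen $U$.
\end{proof}

It remains to study the invariant measures.

\begin{lem}\label{lem:haar}
The Haar measure $\mu$ is the only $T_x$-invariant Borel probability measure on $Z$.
\end{lem}
\begin{proof}
We follow the argument of \cite{Fu}.
An invariant measure $\nu$ projects to the Haar measure of $K$.
Let $(\nu_y)_{y \in K}$ be its disintegration.
Let $\chi(t) = \exp(2\pi i \sum_n w_n t_n)$ be a non-trivial character of $\Gamma$, where only finitely many of the integers $w_n$ are non-zero.
It suffices to show that $u(y) := \int \chi \, d\nu_y$ vanishes almost everywhere.
By invariance,
\[ u(y + N\theta) = \chi(c^x(N,y))\, u(y) \quad \text{for almost every } y. \]
In particular, $|u|$ is almost everywhere constant.
Suppose that this constant is positive.
Because $N_k\theta \to 0$ in $K$, we have $u(\cdot + N_k\theta) \to u$ in $L^1$.
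Hence, $\chi(c^x(N_k,\cdot)) \to 1$ in $L^1$.

Put $\Delta_{k,l}(y) := H^x_l(y + N_k\theta) - H^x_l(y)$.
By \eqref{eq:rigid} for $l < k$, and by \eqref{eq:growth} and \eqref{eq:lipschitz} for $l > k$, we have
\[ \sum_{l \ne k} \int |\Delta_{k,l}(y)|\,dy \le k4^{-k} + 2^{-k}. \]
Fix $n$ with $w_n \ne 0$.
It follows that $\exp(2\pi i w_n \Delta_{k,k}) \to 1$ in $L^1$ as $k \to \infty$ with $n(k) = n$.
On the other hand, $N_k \equiv 4r_k \pmod{q_k}$, so $H^x_k(y + N_k\theta) = 0$ whenever $0 \le s_k \le r_k$.
By \eqref{eq:tent}, we get
\[ \int \bigl|\exp(2\pi i w_n \Delta_{k,k}(y)) - 1\bigr|\,dy
   \ge \frac{1}{2q_k} \sum_{j=0}^{r_k} \bigl|e^{\pi i w_n j/r_k} - 1\bigr|. \]
The right-hand side tends to $\frac{1}{16}\int_0^1 |e^{\pi i w_n \rho} - 1|\,d\rho > 0$.
This is a contradiction.
\end{proof}

\begin{lem}\label{lem:measure}
Every $X_x$ is uniquely ergodic and has zero entropy, and any two of them are measure-theoretically isomorphic.
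\end{lem}
\begin{proof}
Let $z_j \in Z$ and $M_j \to \infty$, and let $\nu_j$ be the average of the point masses at $T_x^N z_j$ for $0 \le N < M_j$.
Any weak limit point $\nu$ of $(\nu_j)$ projects to the Haar measure of $K$.
Thus, $\nu$ is concentrated on $K^x \times \Gamma$, so $T_x$ is continuous at $\nu$-almost every point.
It follows that $\nu$ is invariant.
By Lemma \ref{lem:haar}, we get $\nu_j \to \mu$.
Because $\pi_x$ is continuous at $\mu$-almost every point, we also get $(\pi_x)_*\nu_j \to (\pi_x)_*\mu$.
Hence, the ergodic averages of each continuous function converge to its integral with respect to $(\pi_x)_*\mu$, uniformly on $\pi_x(Z^x)$, and so uniformly on $X_x$.
Therefore, $X_x$ is uniquely ergodic.

Because $\pi_x$ is injective on a set of full measure, $X_x$ with its invariant measure is isomorphic to $(Z,\mu,T_x)$.
This is a compact group extension of a group rotation, and so has zero entropy by the Abramov--Rokhlin formula \cite{AR}.
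By the variational principle, $X_x$ has zero topological entropy.

Finally, let $x$ and $x'$ be arbitrary, and consider the series \eqref{eq:transfer} with $\beta = 0$.
By Lemma \ref{lem:function}(b), its $k$th term vanishes unless $a_k \equiv s_k \pmod{p_k}$.
This event has probability $1/p_k$.
By (N-1) and the Borel--Cantelli lemma, the series is a finite sum almost everywhere.
Then, \eqref{eq:cohomology} holds almost everywhere, and $(y,t) \mapsto (y,t + \varphi(y))$ is an isomorphism from $(Z,\mu,T_x)$ onto $(Z,\mu,T_{x'})$.
\end{proof}

Theorem \ref{thm:main} now follows from Lemmas \ref{lem:sufficient}, \ref{lem:necessary}, \ref{lem:model}, \ref{lem:borel} and \ref{lem:measure}.

\begin{cor}\label{cor:complete}
Generic isomorphism is a complete analytic equivalence relation on $\Scal$, and on every Borel subset of $\Scal$ that contains the infinite minimal subshifts of $\{0,1\}^{\Z}$.
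Moreover, on the space of minimal binary subshifts, the following hold.
\begin{enumerate}
\item[(i)] Some generic isomorphism class is not Borel.
\item[(ii)] Generic isomorphism is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group.
\item[(iii)] There is no Borel map $R$ into $\Scal$ such that $X$ and $X'$ are generically isomorphic exactly when $R(X)$ and $R(X')$ are conjugate.
\end{enumerate}
\end{cor}
\begin{proof}
Every analytic equivalence relation on a standard Borel space is Borel reducible to one on $\Cantor$.
Each $X_x$ is infinite, because it contains a copy of $Z^x$.
Thus, the first statement follows from Lemma \ref{lem:analytic} and Theorem \ref{thm:main}.
For (i), let $E$ have an analytic non-Borel set as one class, with all other classes singletons.
For (ii), let $E$ be eventual equality on $(\Cantor)^{\N}$, which is not Borel reducible to any such orbit equivalence relation \cite{KL}.
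Conjugacy on $\Scal$ is Borel reducible to such an orbit equivalence relation \cite{RZ}, so (iii) follows from (ii).
\end{proof}

We close with a remark on the class of examples.
An almost one-to-one extension of minimal systems is proximal, and so does not change the maximal distal factor.
Thus, for minimal systems that are almost one-to-one extensions of distal systems, such as Toeplitz subshifts, the conjugacy class of this factor is a complete invariant for generic isomorphism.
Because our examples are point-distal, the proof of Corollary \ref{cor:complete}(iii) shows that no canonical model of this kind can be assigned in a Borel way to point-distal systems.
Our construction depends on the odometer factor, and we do not know the complexity of generic isomorphism among weakly mixing minimal systems.

\begin{thebibliography}{99}

\bibitem{AR} L.~M.~Abramov and V.~A.~Rokhlin,
{\it The entropy of a skew product of measure-preserving transformations},
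Vestnik Leningrad. Univ. {\bf 17} (1962), 5--13.

\bibitem{At} G.~Atkinson,
{\it A class of transitive cylinder transformations},
J. London Math. Soc. (2) {\bf 17} (1978), 263--270.

\bibitem{B+} J.~Buzzi, N.~Chandgotia, M.~Foreman, S.~Gao, F.~Garc\'ia-Ramos, A.~Gorodetski, F.~Le~Ma\^itre, F.~Rodr\'iguez-Hertz and M.~Sabok,
{\it Open questions in descriptive set theory and dynamical systems},
arXiv:2305.00248.

\bibitem{Cl} J.~D.~Clemens,
{\it Isomorphism of subshifts is a universal countable Borel equivalence relation},
Israel J. Math. {\bf 170} (2009), 113--123.

\bibitem{D1} X.~Dai, W.~Deng, Y.~Shi, T.~Wu and Y.~Yang,
{\it The Borel complexity of conjugacy for Cantor minimal systems},
arXiv:2609.12031.

\bibitem{D2} X.~Dai, W.~Deng, Y.~Shi, T.~Wu and Y.~Yang,
{\it The Borel complexity of conjugacy for minimal compact systems},
arXiv:2612.11836.

\bibitem{DGKKK} K.~Deka, F.~Garc\'ia-Ramos, K.~Kasprzak, P.~Kunde and D.~Kwietniak,
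{\it The conjugacy and flip conjugacy problem for Cantor minimal systems},
arXiv:2609.14656.

\bibitem{FLR} V.~Ferenczi, A.~Louveau and C.~Rosendal,
{\it The complexity of classifying separable Banach spaces up to isomorphism},
J. London Math. Soc. (2) {\bf 79} (2009), 323--345.

\bibitem{FRW} M.~Foreman, D.~J.~Rudolph and B.~Weiss,
{\it The conjugacy problem in ergodic theory},
Ann. of Math. (2) {\bf 173} (2011), 1529--1586.

\bibitem{Fu} H.~Furstenberg,
{\it Strict ergodicity and transformation of the torus},
Amer. J. Math. {\bf 83} (1961), 573--601.

\bibitem{JK} K.~Jacobs and M.~Keane,
{\it 0-1-sequences of Toeplitz type},
Z. Wahrscheinlichkeitstheorie verw. Geb. {\bf 13} (1969), 123--131.

\bibitem{Ke} A.~S.~Kechris,
{\it Classical Descriptive Set Theory},
Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{KL} A.~S.~Kechris and A.~Louveau,
{\it The classification of hypersmooth Borel equivalence relations},
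J. Amer. Math. Soc. {\bf 10} (1997), 215--242.

\bibitem{LR} A.~Louveau and C.~Rosendal,
{\it Complete analytic equivalence relations},
Trans. Amer. Math. Soc. {\bf 357} (2005), 4839--4866.

\bibitem{Ro} C.~Rosendal,
{\it Cofinal families of Borel equivalence relations and quasiorders},
J. Symbolic Logic {\bf 70} (2005), 1325--1340.

\bibitem{RZ} C.~Rosendal and J.~Zielinski,
{\it Compact metrizable structures and classification problems},
J. Symbolic Logic {\bf 83} (2018), 165--186.

\bibitem{Sc} K.~Schmidt,
{\it Cocycles on Ergodic Transformation Groups},
Macmillan Lectures in Mathematics 1, Macmillan, Delhi, 1977.

\bibitem{SWW} D.~Sullivan, B.~Weiss and J.~D.~M.~Wright,
{\it Generic dynamics and monotone complete $C^*$-algebras},
Trans. Amer. Math. Soc. {\bf 295} (1986), 795--809.

\bibitem{Ts} A.~Tserunyan,
{\it Finite generators for countable group actions in the Borel and Baire category settings},
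Adv. Math. {\bf 269} (2015), 585--646.

\bibitem{Ve} W.~A.~Veech,
{\it Point-distal flows},
Amer. J. Math. {\bf 92} (1970), 205--242.

\bibitem{We} B.~Weiss,
{\it A survey of generic dynamics},
in: Descriptive Set Theory and Dynamical Systems, London Math. Soc. Lecture Note Ser. 277, Cambridge Univ. Press, 2000, 273--291.

\end{thebibliography}

\end{document}
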